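\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Af}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\id}{\mathfrak}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

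\begin{document}

\title{Initial complexes of prime ideals\\ for a prescribed monomial order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a monomial order, we ask which simplicial complexes are defined by the
radical of the initial ideal of a prime ideal. We give a complete combinatorial
answer for every block order, hence for the lexicographic order, for all degree
orders and for their products. The answer does not depend on the field. As soon
as there are two blocks, it involves conditions beyond the purity and strong
connectedness found by Kalkbrener and Sturmfels. We then show that no such
answer exists for arbitrary monomial orders: realizability can depend on the
characteristic, and in characteristic zero it is undecidable. Over every field
it is at least as hard as Hilbert's tenth problem over $\QQ$.
\end{abstract}

\section{Introduction}

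This paper concerns the unions of coordinate subspaces to which an irreducible
variety can be degenerated by means of a Gr\"obner basis. Let $\prec$ be a
monomial order on $S=k[x_v: v\in V]$. The \emph{initial complex} of an ideal $I$
is the simplicial complex on $V$ with Stanley--Reisner ideal
$\sqrt{\ini_\prec(I)}$. We call a complex \emph{$\prec$-realizable over $k$} if
it is the initial complex of a prime ideal of $S$. The prime is not required to
be homogeneous.

Kalkbrener and Sturmfels \cite{KS} proved that a realizable complex is pure and
strongly connected, and asked whether these conditions are sufficient. This is a
form of the \emph{inverse Gr\"obner basis problem}. Dalbec realized the skeleta
of a simplex (see the introduction of \cite{Tay}), and Taylor \cite{Tay} realized
the Cohen--Macaulay complexes of codimension two.

\medskip

We study the problem with the order given in advance. Say that a monomial order
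is \emph{weighted} if every variable is smaller than some power of every other
variable. Any order refining a positive weight vector is weighted. A \emph{block
order} is given by a partition $V=B_1\sqcup\dots\sqcup B_s$ and a weighted order
on each block. Two monomials are compared by their factors in $B_s$, then by
their factors in $B_{s-1}$, and so on. Degree orders have one block, and the
lexicographic order has one variable in each block.

For a complex $\Delta$ on $V$, let $\Delta_j$ be its restriction to
$V_j=B_1\cup\dots\cup B_j$, with $\Delta_0=\{\emptyset\}$. A \emph{$B_j$-move}
passes from a facet of $\Delta_j$ to another one by deleting any vertex and
inserting a vertex of $B_j$. Our first result solves the problem for all block
orders (Theorems \ref{th:nec} and \ref{th:suff}).

\begin{thA}
Let $\prec$ be a block order and $k$ any field. A complex $\Delta$ is
$\prec$-realizable over $k$ if and only if the following hold for $j=1,\dots,s$.
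\begin{enumerate}
\item[\textup{(A1)}] $\Delta_j$ is pure.
\item[\textup{(A2)}] All facets of $\Delta_j$ have the same link in $\Delta$.
\item[\textup{(A3)}] The common link $\Lambda_j$ in $\Delta_j$ of the facets of
$\Delta_{j-1}$ is strongly connected, and every facet of $\Delta_j$ can be
reached by $B_j$-moves from a facet of the join $\Delta_{j-1}*\Lambda_j$.
\end{enumerate}
\end{thA}

With one block these are just the conditions of Kalkbrener and Sturmfels. For
the lexicographic order (A3) is automatic, and (A1) and (A2) characterize the
lexicographic initial complexes of primes (Corollary \ref{cor:lex}).

\medskip

It is natural to look for a similar description for every monomial order. The
next two results show that there is none (Theorems \ref{th:char}, \ref{th:Q} and
\ref{th:Z}).

\begin{thB}
For every prime number $p$ there are a monomial order $\prec$ and a complex that
is $\prec$-realizable over a field $k$ if and only if $k$ has characteristic $p$.
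\end{thB}

\begin{thC}
Fix a field $k$. Consider the problem of deciding, given a complex $\Delta$ and
a monomial order $\prec$ defined by an integer matrix, whether $\Delta$ is
$\prec$-realizable over $k$.
\begin{enumerate}[i)]
\item If $k$ has characteristic zero, the problem is undecidable.
\item For any $k$, an algorithm for the problem would decide whether a
polynomial with integer coefficients has a rational zero.
\end{enumerate}
\end{thC}

Part \emph{i)} relies on the undecidability of Hilbert's tenth problem over $\ZZ$
\cite{Mat}. The recent preprint \cite{OAI} states that the problem over $\QQ$ is
undecidable too. Granting this, part \emph{ii)} extends part \emph{i)} to every
field. None of our proofs uses \cite{OAI}.

A closely related result is the theorem of Boege and Yashfe \cite{BY} that
algebraic matroids cannot be recognized algorithmically in positive
characteristic. That problem is decidable in characteristic zero, in contrast
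with ours. Algebraic matroids enter our proof of Theorem B, through a theorem of
Lindstr\"om \cite{Lin}.

\medskip

After fixing notation in \S\ \ref{sec:not}, we derive (A1)--(A3) in
\S\ \ref{sec:nec}. In \S\ \ref{sec:attach} we show how to modify a variety so
that a cone is attached to its initial complex, and in \S\ \ref{sec:suff} we
iterate this to finish the proof of Theorem A. In \S\ \ref{sec:sys} we encode
conditions on subvarieties of a torus by initial complexes. Theorems B and C are
deduced in \S\ \ref{sec:wild}, and \S\ \ref{sec:ex} contains a test for block
orders and some examples.

\section{Notation}\label{sec:not}

We use the following conventions and standard facts. For Gr\"obner bases see
\cite[Chapter 15]{Eis} and \cite[Chapter 1]{Stu}.

\begin{enumerate}
\item A complex on a finite set $V$ contains the empty face, but need not have
every element of $V$ as a vertex. Its \emph{rank} is the largest cardinality of a
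face. A pure complex of rank $d$ is \emph{strongly connected} if any two facets
are joined by a chain of facets in which consecutive ones share $d-1$ vertices.
In a join $\Delta*\psi$, a set $\psi$ stands for the full simplex on $\psi$. We
write $\Af^\psi$ for the coordinate subspace spanned by the vectors $e_v$,
$v\in\psi$, and $|\Delta|=\bigcup_{\psi\in\Delta}\Af^\psi$.

\item $\Delta(I)$ denotes the initial complex of $I$. Thus $\sigma\in\Delta(I)$
if and only if no monomial with support in $\sigma$ lies in $\ini(I)$. The
complex depends only on the closed set $X=V(I)$, and we also write $\Delta(X)$.
By convention $\Delta(\emptyset)$ has no faces. One has $\rk\Delta(X)=\dim X$ and
$\Delta(X\cup Y)=\Delta(X)\cup\Delta(Y)$.

\item\label{n:KS} If $P$ is prime, then $\Delta(P)$ is pure and strongly
connected \cite[Theorem 1]{KS}.

\item The primes of $\bar k\otimes_k S$ lying over a prime $P$ of $S$ are
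conjugate. So they have the same initial complex, which is $\Delta(P)$. Hence
realizability over $k$ and over $\bar k$ are equivalent, and realizability is
preserved by field extensions. \emph{From now on $k$ is algebraically closed.}

\item\label{n:top} Suppose that $S$ is graded by a totally ordered lattice, that
the variables are homogeneous, and that $\prec$ refines the degree. Let $\tp(I)$
be the ideal spanned by the components of highest degree of the elements of $I$.
It is generated by the highest components of a Gr\"obner basis, and
$\ini(\tp I)=\ini(I)$.

Approximating the order of the lattice by a linear functional, we can write
$\tp(I)=\ini_\omega(I)$, where $\omega\in\NN^V$ vanishes exactly on the variables
of degree $0$. For a prime $P$, homogenization with respect to $\omega$ gives an
$\NN$-graded domain
\[
R=S[t]/P^h,\qquad \deg t=1,\qquad R/(t)=S/\tp(P).
\]
In particular all components of $V(\tp P)$ have dimension $\dim V(P)$.
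\end{enumerate}

\section{The restrictions imposed by a block order}\label{sec:nec}

Let $V=L\sqcup H$, and suppose that $\prec$ compares the factors in $H$ first and
the factors in $L$ afterwards. Let $I\subset S$ be an ideal and
$S_L=k[x_v:v\in L]$. For a monomial $\mu$ in the variables of $H$, put
\[
J_\mu=\{c\in S_L:\ c\mu+(\text{terms with smaller factor in }H)\in I\}.
\]
These ideals increase when $\mu$ is replaced by a multiple, and $J_1=I\cap S_L$.
For $\psi\subseteq H$, let $Z_\psi\subseteq\Af^L$ be the zero set of the union of
the $J_\mu$ with $\mu$ supported in $\psi$.

\begin{lemma}\label{lem:Z}
For $\varphi\subseteq L$ and $\psi\subseteq H$, we have
$\varphi\cup\psi\in\Delta(I)$ if and only if $\varphi\in\Delta(Z_\psi)$. For the
grading by $\ZZ^H$, we have $V(\tp I)=\bigcup_\psi Z_\psi\times\Af^\psi$.
\end{lemma}

\begin{proof}
The two statements follow from $\ini(I)=\bigoplus_\mu \ini(J_\mu)\mu$ and
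$\tp(I)=\bigoplus_\mu J_\mu\,\mu$.
\end{proof}

We need Grothendieck's connectedness theorem
\cite[XIII, Th\'eor\`eme 2.1]{SGA} in the following form. Let $O$ be a local
ring of a normal variety and $t\ne0$ an element of its maximal ideal. Then any
two components of $\Spec O/(t)$ are joined by a chain of components in which
consecutive ones meet in dimension at least $\dim O-2$. The theorem applies
because the completion of $O$ is a domain.

\begin{theorem}\label{th:nec}
For a block order, the initial complex $\Delta$ of a prime $P$ satisfies
\textup{(A1)--(A3)}.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:Z} with $L=V_j$. The set $X_j=Z_\emptyset$ is irreducible
and $\Delta_j=\Delta(X_j)$, which gives (A1). Suppose that $\varphi$ is a facet
of $\Delta_j$ and $\varphi\cup\psi\in\Delta$. Then $Z_\psi\subseteq X_j$ has the
dimension of $X_j$, so $Z_\psi=X_j$ and $\Delta_j*\psi\subseteq\Delta$. This
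gives (A2).

For (A3) we may assume $j=s$. Take $L=V_{s-1}$ and $H=B_s$, and put
$d=\rk\Delta$. We have just seen that $\Lambda_s=\{\psi: Z_\psi=X_{s-1}\}$. This
is the initial complex of the prime generated by $P$ in
$k(X_{s-1})[x_v:v\in H]$. So it is strongly connected.

Let $\sigma=\varphi\cup\psi$ be a facet of $\Delta$, with $\varphi\subseteq L$
and $\psi\subseteq H$, such that $\varphi$ is not a facet of $\Delta_{s-1}$. By
descending induction on $|\varphi|$, it suffices to reach $\sigma$ by $B_s$-moves
from a facet with more vertices in $L$.

Choose a component $Z$ of $Z_\psi$ with $\varphi\in\Delta(Z)$. Since $\sigma$ is
a facet and $\Delta(Z)$ is pure, $\dim Z=|\varphi|$. Hence $Z\ne X_{s-1}$, and
$Z\times\Af^\psi$ is a component of $Y=V(\tp P)$.

Let $R$ be as in Notation \ref{n:top}, so that $R_0=k[X_{s-1}]$. Its
normalization $R'$ is again $\NN$-graded. Put $Y'=V(t)\subset\Spec R'$. Choose a
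component $Y'_0$ of $Y'$ that maps onto $Z\times\Af^\psi$, and a point
$\eta\in Y_0'$ over the generic point of $Z\times\{0\}$. The radical of $R_+R'$
is $R'_+$, so $\eta$ lies on $V(R'_+)=\Spec R'_0$. This is an irreducible subset
of $Y'$ that maps onto $X_{s-1}$. Therefore some component of $Y'$ through $\eta$
dominates $X_{s-1}$.

Join this component to $Y_0'$ by the connectedness theorem at $\eta$, and take
images in $Y$. We get components $Z_l\times\Af^{\psi_l}$ of $Y$, for
$l=0,1,\dots$, with
\[
Z\subseteq Z_l\subseteq Z_{\psi_l},\qquad \dim Z_l+|\psi_l|=d .
\]
The first is $Z\times\Af^\psi$, the last has $Z_l=X_{s-1}$, and consecutive ones
meet in dimension at least $d-1$.

Let $q$ be the first index with $Z_q\neq Z$. The sets $\varphi\cup\psi_l$ with
$l<q$ are facets of $\Delta$, and consecutive ones are equal or differ by
exchanging two vertices of $B_s$. So $\sigma$ can be reached from
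$\varphi\cup\psi_{q-1}$. The components with indices $q-1$ and $q$ meet in
$Z\times\Af^{\psi_{q-1}\cap\psi_q}$, and $|\psi_q|<|\psi_{q-1}|$. It follows that
$\psi_{q-1}=\psi_q\cup\{v\}$ for some $v\in B_s$, and that
$\dim Z_q=|\varphi|+1$. The complex $\Delta(Z_q)$ is pure and contains $\varphi$,
so it has a facet $\varphi\cup\{a\}$. Then $\varphi\cup\{a\}\cup\psi_q$ is a
facet of $\Delta$ with more vertices in $L$. Replacing $a$ by $v$ is a $B_s$-move
to $\varphi\cup\psi_{q-1}$.
\end{proof}

\section{Attaching a cone to an initial complex}\label{sec:attach}

In this section $\prec$ is any monomial order. We first attach a cone whose apex
is a new variable $z$, and then identify $z$ with an old variable. On $S[z]$ we
use the order $\prec^\sharp$ that compares the exponents of $z$ first and then
applies $\prec$.

\begin{lemma}\label{lem:new}
Let $X\subseteq\Af^V$ be irreducible, $D\subset X$ irreducible of codimension
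one, and $Z\subset X$ a closed set not containing $D$. There is an irreducible
$X^\sharp\subset X\times\Af^1$ that contains $(Z\cup D)\times\{0\}$ and
$(Z\cap D)\times\Af^1$, and satisfies
\[
\Delta(X^\sharp)=\Delta(X)\cup\big(\Delta(D)*\{z\}\big).
\]
\end{lemma}

\begin{proof}
Choose two distinct prime divisors on the normalization of $X$, the first lying
over $D$. By weak approximation, some $h\in k(X)$ vanishes along the first and
has a simple pole along the second. The polynomial $T^2+T+h$ is irreducible
because of the pole, and the first divisor splits in the quadratic extension that
it defines. So the normalization $\tilde X=\Spec B$ of $X$ in this extension has
two distinct prime divisors $D_1,D_2$ mapping onto $D$.

Since $B$ is normal, there is $f_0\in (B:I(D_1))\setminus B$. It has a pole along
$D_1$ and is regular elsewhere. Choose $g\in B$ that vanishes on $D_2$ and on the
preimage of $Z$, but not on $D_1$. Put $f=gf_0$. Let $\id p$ be the kernel of the
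map $S[z]\to k(\tilde X)$ sending $z$ to $f$, and let $X^\sharp=V(\id p)$.

If $a\in k[X]$ is the leading coefficient of an equation for $f$ over $k[X]$,
then $af$ is integral over $k[X]$. So $af\in B$, and $a$ vanishes on $D$.
Conversely, if $a$ vanishes on $D$, then $af\in B$, and an integral equation for
$af$ is an equation for $f$ whose leading coefficient is a power of $a$. In the
notation of Lemma \ref{lem:Z} we thus have $Z_\emptyset=X$ and $Z_{\{z\}}=D$.
This gives the formula for $\Delta(X^\sharp)$.

The function $f$ vanishes on $V(g)\setminus D_1$. Hence $X^\sharp$ contains
$D\times\{0\}$ and $(Z\setminus D)\times\{0\}$. Finally, let $x\in Z\cap D$ and
lift it to $\tilde x\in D_1$. Then $f$ has a pole along $D_1$, and it vanishes
along a component of $V(g)$ through $\tilde x$. So neither $f$ nor $1/f$ belongs
to the normal local ring of $\tilde x$. By \cite[Theorem 67]{Kap}, no polynomial
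equation for $f$ over this ring has a unit among its coefficients. Therefore
$\id p$ vanishes on $\{x\}\times\Af^1$.
\end{proof}

\begin{prop}\label{prop:attach}
Let $X,D,Z$ be as in Lemma \ref{lem:new}. Let $v\in V$ be such that $x_v$
vanishes on $D$ and every monomial of $S$ is smaller than some power of $x_v$.
There is an irreducible $X'\subseteq\Af^V$ that contains $Z$, $D$ and
$(Z\cap D)+k e_v$, and satisfies
\[
\Delta(X')=\Delta(X)\cup\big(\Delta(D)*\{v\}\big).
\]
\end{prop}

\begin{proof}
Let $X^\sharp=V(\id p)$ be given by Lemma \ref{lem:new}, and put
$\Delta^\sharp=\Delta(X^\sharp)$.

\medskip
\textbf{Step 1: a root of $z$.}
Fix a Gr\"obner basis of $\id p$ for $\prec^\sharp$. Choose $N$, nonzero in $k$,
such that $x_v^N$ is larger than every monomial of $S$ that occurs in a
coefficient of this basis. Grade $S$ by $\ZZ^V$, ordered by $\prec$. Introduce a
variable $y$ of degree $e_v$ and set $z=y^N$.

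In each element of the basis, the leading term is the only term of highest
degree. So the basis has the same leading terms for an order refining the degree.
It is therefore a Gr\"obner basis for that order too, and
$\tp(\id p)=\ini_{\prec^\sharp}(\id p)$. Since $S[y]$ is free over $S[z]$ on a
homogeneous basis, $V(\tp(\id pS[y]))=|\Delta^\sharp|$. Here $y$ takes the place
of the vertex $z$.

Let $X^\flat=V(I)$, with $I$ prime, be a component of $V(\id pS[y])$ that maps
onto $X^\sharp$. The $N$-th roots of unity act on $y$, and $V(\id pS[y])$ is the
union of the translates of $X^\flat$. So $|\Delta^\sharp|$ is the union of the
translates of $V(\tp I)$. Coordinate subspaces are irreducible and invariant,
hence
\[
V(\tp I)=|\Delta^\sharp| .
\]
Since $X^\flat$ maps onto $X^\sharp$, it contains $(Z\cup D)\times\{0\}$. For
$x\in Z\cap D$ it contains infinitely many points of $\{x\}\times\Af^1$, and thus
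the whole line.

\medskip
\textbf{Step 2: a linear projection.}
Let $\pi(x,y)=x+ye_v$, and let $X'$ be the closure of $\pi(X^\flat)$. It contains
the required sets. Its ideal is $I\cap S'$, where $S'=\pi^*S$ is the graded
subring in which $x_v$ is replaced by $x_v'=x_v+y$. The image of
$|\Delta^\sharp|$ under $\pi$ is $|\Delta(X)\cup(\Delta(D)*\{v\})|$. So we must
show that a monomial $\mu$ of $S'$ has a power in $\ini(I\cap S')$ if and only if
it has a power in $\tp(I)$. One implication is clear.

For the other, we may assume $\mu\in\tp(I)$. No face of $\Delta^\sharp$ contains
both $v$ and $y$, because $x_v$ vanishes on $D$. So $\tp(I)$ contains a power of
$y(y-x_v')$, which is monic in $y$, say of degree $q$. Degrees are well ordered.
By induction on the degree, every polynomial of degree $\prec\alpha$ is therefore
congruent modulo $I$ to a sum $\sum_{j<q}p_jy^j$ of degree $\prec\alpha$, with
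$p_j\in S'$. In particular
\[
\mu y^i\equiv\sum_{j<q}p_{ij}y^j \pmod I,\qquad
\deg p_{ij}+je_v\prec\deg\mu+ie_v\qquad(0\le i<q).
\]
The determinant of $(\mu\delta_{ij}-p_{ij})$ lies in $I\cap S'$. In each term of
its expansion the shifts $ie_v$ and $je_v$ cancel, so its leading monomial is
$\mu^q$.
\end{proof}

\section{Realizable complexes for block orders}\label{sec:suff}

To iterate Proposition \ref{prop:attach} we need divisors with prescribed initial
complexes. We obtain them by carrying along one subvariety for each face.

\begin{theorem}\label{th:suff}
For a block order $\prec$, every complex $\Delta$ satisfying \textup{(A1)--(A3)}
is $\prec$-realizable.
\end{theorem}

\begin{proof}
Put $d_j=\rk\Delta_j$. We construct irreducible $X_j\subseteq\Af^{V_j}$ with
$\Delta(X_j)=\Delta_j$, starting from the point $X_0$. For $\varphi\in\Delta_j$
define recursively
\[
C_j(\varphi)=
\begin{cases}
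X_j & \text{if }|\varphi|=d_j,\\
C_{j-1}(\varphi\cap V_{j-1})\times\Af^{\varphi\cap B_j} & \text{if }|\varphi|<d_j.
\end{cases}
\]
As part of the induction we require
\begin{equation}\label{eq:inv}
C_j(\varphi)\subseteq X_j\qquad\text{for all }\varphi\in\Delta_j .
\end{equation}
This implies, again by induction, that $C_j(\varphi')\subseteq C_j(\varphi)$
whenever $\varphi'\subseteq\varphi$.

Suppose that $X_0,\dots,X_{j-1}$ have been constructed. Call a face $\varphi$ of
$\Delta_j$ \emph{small} if $|\varphi|<d_j$. On small faces, $C=C_j$ is already
defined and preserves inclusions. If $i<j$ is the largest index with
$|\varphi\cap V_i|=d_i$, then
\begin{equation}\label{eq:cell}
C(\varphi)=X_i\times\Af^{\varphi\setminus V_i},\qquad
\Delta(C(\varphi))=\Delta_i*(\varphi\setminus V_i).
\end{equation}
Thus $C(\varphi)$ is irreducible of dimension $|\varphi|$. By (A2) its initial
complex lies in $\Delta_j$, and every facet $\varphi'$ of that complex has
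$C(\varphi')=C(\varphi)$.

Fix a facet $\rho$ of $\Lambda_j$. Consider the irreducible varieties
$X\subseteq\Af^{V_j}$ such that
\begin{enumerate}[a)]
\item $\Delta_{j-1}*\rho\subseteq\Delta(X)\subseteq\Delta_j$;
\item $C(\varphi)\subseteq X$ for every small face $\varphi\in\Delta(X)$.
\end{enumerate}
They have dimension $d_j$, and $X_{j-1}\times\Af^\rho$ is one of them. Choose $X$
with $\Delta(X)$ maximal. It suffices to prove $\Delta(X)=\Delta_j$, since then
$X_j=X$ satisfies \eqref{eq:inv}.

Suppose not. By (A3), all facets of $\Delta_j$ can be reached by $B_j$-moves from
facets of $\Delta_{j-1}*\rho$. So $\Delta_j$ has a facet
$\sigma=\tau\sqcup\{v\}\notin\Delta(X)$ with $\tau\in\Delta(X)$ and $v\in B_j$.
By b), $D=C(\tau)$ is an irreducible subvariety of codimension one in $X$, and
$x_v$ vanishes on it. Let $Z$ be the union of those $C(\varphi)$, for small
$\varphi\in\Delta(X)$, that are different from $D$. By dimension, $Z$ does not
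contain $D$. Every monomial in the variables of $V_j$ is smaller than a power of
$x_v$. So Proposition \ref{prop:attach} gives a variety $X'$ with
\[
\Delta(X')=\Delta(X)\cup\big(\Delta(D)*\{v\}\big)\ni\sigma .
\]

By \eqref{eq:cell}, $\Delta(D)*\{v\}=\Delta_i*(\sigma\setminus V_i)$ for some
$i<j$ such that $\sigma\cap V_i$ is a facet of $\Delta_i$. By (A2) this complex
lies in $\Delta_j$. So $X'$ satisfies a).

Condition b) holds for the old small faces, since $X'\supseteq Z\cup D$. A new
small face has the form $\varphi\cup\{v\}$ with $\varphi\in\Delta(D)$ and
$|\varphi|<d_j-1$. Then $C(\varphi)\subseteq Z$. Also $C(\varphi)\subseteq D$,
because $\varphi$ lies in a facet of $\Delta(D)$. Hence
\[
C(\varphi\cup\{v\})=C(\varphi)+ke_v\subseteq (Z\cap D)+ke_v\subseteq X'.
\]
So $X'$ satisfies b) as well, contradicting the choice of $X$.
\end{proof}

This completes the proof of Theorem A. Its two extreme cases are as follows.

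\begin{cor}\label{cor:lex}
\begin{enumerate}[i)]
\item For a weighted order, a complex is realizable if and only if it is pure and
strongly connected.
\item For the lexicographic order with $x_1\prec\dots\prec x_n$, a complex
$\Delta$ is realizable if and only if, for every $j$, its restriction to
$\{1,\dots,j\}$ is pure and all facets of this restriction have the same link in
$\Delta$.
\end{enumerate}
\end{cor}

\begin{proof}
In \emph{i)} there is one block, and $\Lambda_1=\Delta$. In \emph{ii)} we must
deduce (A3) from (A1) and (A2). If $d_j>d_{j-1}$, then
$\Delta_j=\Delta_{j-1}*\{j\}$ and there is nothing to prove. Otherwise
$\Lambda_j=\{\emptyset\}$. A facet $\tau\sqcup\{j\}$ of $\Delta_j$ is then reached
in one move from any facet of $\Delta_{j-1}$ containing $\tau$.
\end{proof}

\section{Initial complexes that encode subvarieties of a torus}\label{sec:sys}

We turn to orders that are not block orders. A \emph{simplex} in $\ZZ^n$ will
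mean a sequence $\Pi=(m_0,\dots,m_t)$, with $t\ge1$, such that the vectors
$m_l-m_0$ ($l\ge 1$) are part of a basis of $\ZZ^n$. Let $f=(f_1,\dots,f_n)$ be
nonzero elements of an extension of an algebraically closed field $K$. We write
$W_\Pi(f)\subseteq\PP^t_K$ for the variety with generic point
$[f^{m_0}:\dots:f^{m_t}]$.

\begin{defin}
A \emph{system} consists of integers $n\ge r\ge 1$ and finitely many conditions
of the following types, each with its own simplex $\Pi$:
\begin{enumerate}
\item[(D)] $\dim W_\Pi(f)\le c$, for a given integer $c$;
\item[(F)] $[1:0:\dots:0]\notin W_\Pi(f)$.
\end{enumerate}
A \emph{solution over $K$} is a tuple $f$ that satisfies the conditions and
generates a field of transcendence degree $r$ over $K$.
\end{defin}

\begin{theorem}\label{th:sim}
From a system one can compute a monomial order $\prec$, given by an integer
matrix, and a finite set $\cF$ of complexes, both independent of $k$, with the
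following properties.
\begin{enumerate}[i)]
\item If the system has a solution over $k$, then some member of $\cF$ is
$\prec$-realizable over $k$.
\item If some member of $\cF$ is $\prec$-realizable over $k$, then the system has
a solution over an algebraically closed extension of $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the homogeneous coordinates of a toric variety in the sense of Cox
\cite{Cox}, together with the coordinates of a curve. Each point at infinity of
the curve will record one Gr\"obner degeneration.

\medskip
\textbf{Step 1: the ring and the order.}
Choose a finite set $\cA=-\cA\subset\ZZ^n$ containing the standard basis, such
that the convex hull of each simplex of the system is an intersection of
half-spaces with normals in $\cA$. Define $\iota:\ZZ^n\to\ZZ^\cA$ by
$\iota(m)=(\langle m,a\rangle)_{a}$. Then $G=\ZZ^\cA/\iota(\ZZ^n)$ is a lattice of
rank $|\cA|-n$, and it grades $k[x]=k[x_a:a\in\cA]$. Since $\cA=-\cA$, the total
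degree factors through $G$.

Let $E$ be the disjoint union of $\cA$ and the set of conditions of type (F). Put
$S=k[u,x]$, with one variable $u_i$ of $G$-degree $0$ for each $i\in E$. Fix a
total order on the group $G$, given by integer functionals, that refines the
total degree. The order $\prec$ compares first the $G$-degrees, then the total
degrees in $u$, and then breaks ties lexicographically.

For a simplex $\Pi$ of the system, define $b\in\ZZ^\cA$ by
$b_a=-\min_l\langle m_l,a\rangle$, and put $y_l=x^{b+\iota(m_l)}$. These are
algebraically independent monomials of the same nonzero $G$-degree $\lambda$. The
monomials of $k[x]$ of degree $N\lambda$ are the $x^{Nb+\iota(m)}$, where $m$ is a
lattice point of $N\operatorname{conv}(\Pi)$. Every such $m$ is a sum of $N$
vertices of $\Pi$. Therefore
\[
S_\Pi:=\bigoplus_{N\ge0}S_{N\lambda}=k[u,y_0,\dots,y_t].
\]
For a complex $\Delta$ on the variables of $S$, define a complex $\Delta_\Pi$ on
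the variables of $S_\Pi$: a set of them is a face if the support of their product
is a face of $\Delta$. A $G$-homogeneous ideal $I$ satisfies
$\ini(I\cap S_\Pi)=\ini(I)\cap S_\Pi$. Hence
\begin{equation}\label{eq:Pi}
\Delta(I\cap S_\Pi)=\Delta(I)_\Pi .
\end{equation}

Put $d=1+r+\rk G$. Let $\cF$ be the set of complexes $\Delta$ such that:
\begin{enumerate}[(1)]
\item $\Delta$ is pure of rank $d$;
\item every $u_i$ is a vertex, and no face contains two of the $u_i$;
\item for $a\in\cA$, every facet that contains $u_a$ contains $x_a$;
\item $\rk\Delta_\Pi\le c+2$ for each condition (D);
\item $\{u_i,y_0\}\notin\Delta_\Pi$ for each condition $i$ of type (F).
\end{enumerate}

\medskip
\textbf{Step 2: proof of \emph{ii)}.}
Let $P$ be a prime with $\Delta=\Delta(P)\in\cF$. The order eliminates the
variables $x$, so the initial complex of $P_0=P\cap k[u]$ consists of the isolated
vertices $u_i$. In particular $V(P_0)$ is a curve. Let $K_0$ be its function
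field.

For the grading by $G$ we have $\tp(P)\cap k[u]=P_0$. So some minimal prime $Q$
of $\tp(P)$ contracts to $P_0$. By Notation \ref{n:top}, $Q$ is $G$-homogeneous of
dimension $d$, and $\Delta(Q)\subseteq\Delta$. Each $u_a$ is a vertex of
$\Delta(Q)$. A facet of $\Delta(Q)$ containing it has $d$ elements, so it contains
$x_a$ by (3). Thus no $x_a$ lies in $Q$.

Put $f_j=x^{\iota(e_j)}$ in the fraction field of $S/Q$. This field is purely
transcendental of degree $\rk G$ over its subfield $K_0(f)$ of elements of
degree zero. So $f$ has transcendence degree $r$ over $K=\overline{K_0}$. Since
$y_l/y_0=f^{m_l-m_0}$, we have
\begin{equation}\label{eq:dim}
\dim S_\Pi/(Q\cap S_\Pi)=\dim W_\Pi(f)+2 .
\end{equation}
The conditions (D) now follow from \eqref{eq:Pi} and (4).

Let $i$ be a condition of type (F). By \eqref{eq:Pi} and (5), some element of
$Q\cap S_\Pi$, homogeneous in $y$, has leading monomial $u_i^Ny_0^N$. Its
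coefficient of $y_0^N$ has leading monomial $u_i^N$, so it is not in $P_0$. We
obtain a form over $K$ that vanishes on $W_\Pi(f)$ but not at $[1:0:\dots:0]$.

\medskip
\textbf{Step 3: proof of \emph{i)}.}
A solution over $k$ is the generic point of an $r$-dimensional subvariety of
$(k^*)^n$. Take its preimage under the map $(k^*)^\cA\to(k^*)^n$ dual to $\iota$,
whose kernel is a torus. The ideal $\id q\subset k[x]$ of this preimage is a
$G$-homogeneous prime of dimension $d-1$ that contains no variable.

For each $i\in E$ we choose an order $\prec_i$ on $k[x]$, and write $\Gamma_i$ for
the initial complex of $\id q$ with respect to it.
\begin{itemize}
\item If $i=a\in\cA$, take a degree reverse lexicographic order with $x_a$
smallest. Since $x_a$ is a nonzerodivisor modulo $\id q$, it is also one modulo
the initial ideal. So every facet of $\Gamma_a$ contains $x_a$.
\item If $i$ is a condition (F), take an order in which $y_0$ is larger than the
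other $y_l$. This is possible because the $y_l$ have the same total degree and
independent exponent vectors. By the condition, $\id q$ contains a form in $y$
that involves a pure power of $y_0$. So the support of $y_0$ is not in $\Gamma_i$.
\end{itemize}
Fix a $G$-homogeneous Gr\"obner basis of $\id q$ for $\prec_i$. Choose
$\omega_i\in\NN^\cA$ such that, in each element of this basis, the leading term is
the only term of highest $\omega_i$-weight.

Choose distinct $c_i\in k$, and let $P$ be the kernel of
\[
S\longrightarrow (k[x]/\id q)\otimes_k k(\tau),\qquad
u_i\mapsto\frac1{\tau-c_i},\qquad
x_a\mapsto x_a\prod_{i\in E}(\tau-c_i)^{\omega_{i,a}} .
\]
It is a $G$-homogeneous prime of dimension $d$. We check that $\Delta(P)\in\cF$.
Property (1) holds by Notation \ref{n:KS}. For $i\ne l$, the ideal $P$ contains
$(c_i-c_l)u_iu_l-u_i+u_l$. The functions $1$ and $u_i^e$ ($i\in E$, $e\ge1$) are
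linearly independent. So they are the standard monomials of $P\cap k[u]$, which
gives (2). Formula \eqref{eq:dim} holds for $P$ and the given solution, and it
gives (4).

Let $\sum g_\alpha x^\alpha$ belong to the basis for $\prec_i$, with leading
monomial $x^{\beta}$. For every $N$, the ideal $P$ contains
\[
\sum_\alpha g_\alpha\,\Big(u_i^N\prod_{l\in E}u_l^{\langle\omega_l,\alpha\rangle}\Big)\,x^\alpha .
\]
Rewrite each monomial in $u$ by its partial fraction expansion. In the
coefficient of $x^\alpha$, the highest power of $u_i$ is then
$u_i^{N+\langle\omega_i,\alpha\rangle}$, and the exponents of the other $u_l$ are
bounded independently of $N$. For large $N$, the leading monomial for $\prec$ is
therefore $u_i^{N+\langle\omega_i,\beta\rangle}x^\beta$.

This proves that the link of $u_i$ in $\Delta(P)$ is contained in $\Gamma_i$,
which gives (5). Both complexes are pure of rank $d-1$, so (3) follows too.
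\end{proof}

\section{Dependence on the characteristic and undecidability}\label{sec:wild}

We abbreviate the conditions as follows. For Laurent monomials $g_l$ in the
unknowns $f$, we write $\td(g_1,\dots,g_t)\le c$ if they generate a field of
transcendence degree at most $c$. This is a condition (D): take the simplex formed
by $0$ and a basis of the saturation of the lattice spanned by their exponents,
and omit the condition if that lattice is zero.

We write $g_0\lhd(g_1,\dots,g_t)$ for condition (F) with $g_l=f^{m_l}$. It implies
that $g_0$ is integral over $K[g_1,\dots,g_t]$, and that
\begin{equation}\label{eq:ord}
\ord g_0\ge\min_{l\ge1}\ord g_l
\end{equation}
for every discrete valuation that is trivial on $K$.

\begin{theorem}\label{th:char}
For every prime number $p$ there are an order $\prec$ and a complex that is
$\prec$-realizable exactly over the fields of characteristic $p$.
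\end{theorem}

\begin{proof}
By Lindstr\"om \cite{Lin}, there is a simple matroid $M$ that is linear over
$\mathbb F_p$ and algebraic only over fields of characteristic $p$. Let its ground
set be $\{0,\dots,n\}$ and its rank $r+1$. Put $f_0=1$, and consider the system
with the conditions $f_j\lhd(f_l: l\in C\setminus\{j\})$, for all circuits $C$ and
all $j\in C$. If linear forms $\ell_j$ represent $M$, then $f_j=\ell_j/\ell_0$ is a
solution. By Theorem \ref{th:sim}, some $\Delta\in\cF$ is realizable over
$\overline{\mathbb F}_p$, and hence over every field of characteristic $p$.

Suppose that $\Delta$ is realizable over $k$. Then there is a solution $f$ over an
extension $K$ of $k$. Let $\theta$ be a new indeterminate. The elements
$\theta f_0,\dots,\theta f_n$ have transcendence degree $r+1$ over $K$, and each
member of a circuit is algebraic over the other members. So circuits give
dependent sets, and bases give transcendence bases. Thus $M$ is algebraic over
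$K$, and $k$ has characteristic $p$.
\end{proof}

Next we put Diophantine equations in a convenient form. The passage to homogeneous
equations in the following proof is a known device, which goes back to
R.~M.~Robinson (see \cite{Smo}).

\begin{lemma}\label{lem:quad}
From $h\in\ZZ[z_1,\dots,z_\ell]$ one can compute finitely many equations
\begin{equation}\label{eq:quad}
\alpha(a)\,\delta(a)=\beta(a)\,\gamma(a)
\end{equation}
in unknowns $a=(a_0,\dots,a_N)$, with $N\ge\ell$ and integer linear forms
$\alpha,\beta,\gamma,\delta$, such that:
\begin{enumerate}[i)]
\item every nonzero rational solution has $a_0\neq0$;
\item the rational solutions with $a_0=1$ are mapped by
$a\mapsto(a_1,\dots,a_\ell)$ onto the set of rational zeros of $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Homogenize $h$ with a variable $z_0$, and add the equations
\[
p^2-2q^2=z_0^2,\qquad z_1^2+\dots+z_\ell^2+w_1^2+\dots+w_4^2=p^2 .
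\]
A rational solution with $z_0=0$ has $p=q=0$, so it is zero. Every rational zero
of $h$ extends to a solution with $z_0=1$, by taking a large solution of the Pell
equation and using the four squares theorem.

Now apply a Veronese embedding of large degree $e$, with $a_i=z_0^{e-1}z_i$ for
$0\le i\le\ell$. The image is defined by binomial quadrics and linear forms. The
binomials and the squares of the linear forms have the required shape.
\end{proof}

Consider the following conditions on unknowns $y_0,\dots,y_N,s_0,\dots,s_N$. We
identify a linear form with its vector of coefficients.
\begin{enumerate}
\item[(E1)] $\td(y_0,\dots,y_N)\le1$, \ $\td(s_0,\dots,s_N)\le1$, \
$\td(y_0/s_0,\dots,y_N/s_N)\le1$.
\item[(E2)] $\td(y^\alpha s^\beta,\,y^\gamma s^\delta)\le1$ for each equation
\eqref{eq:quad}.
\end{enumerate}

\begin{lemma}\label{lem:exp}
If $a$ is an integer solution of the equations \eqref{eq:quad} and $\xi,\zeta$ are
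indeterminates, then $y_i=\xi^{a_i}$ and $s_i=\zeta^{a_i}$ satisfy \textup{(E1)}
and \textup{(E2)}.

Conversely, suppose that \textup{(E1)} and \textup{(E2)} hold and that $K(y,s)$
has transcendence degree $2$. Then $y_0$ and $s_0$ are algebraically independent,
and there is a rational solution $a$ of \eqref{eq:quad}, with $a_0=1$, such that
$\ord y_i=a_i\ord y_0$ at every place of $K(y)$.
\end{lemma}

\begin{proof}
The first statement is immediate. In the second, $K(y)$ and $K(s)$ are the
function fields of two smooth projective curves, and $K(y,s)$ is the function
field of their product. A point of the product defines a valuation with values in
$\ZZ^2$. It takes $y_i$ to $(\ord y_i,0)$ and $s_i$ to $(0,\ord s_i)$.

Two algebraically dependent elements have linearly dependent values. By the third
condition in (E1), the vectors $(\ord y_i)_i$ and $(\ord s_i)_i$ are therefore
linearly dependent, for every pair of points of the two curves. Each of them is
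nonzero at some point. So all these vectors are multiples of one nonzero rational
vector $a$. At a pair of points where both are nonzero, (E2) gives
\eqref{eq:quad}. Then $a_0\neq0$ by Lemma \ref{lem:quad}. So $y_0$ and $s_0$ are
not constant, and we may normalize $a_0=1$.
\end{proof}

\begin{theorem}\label{th:Q}
For any field $k$, an algorithm deciding realizability over $k$ would decide
whether a polynomial with integer coefficients has a rational zero.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:quad} and \ref{lem:exp}, the system (E1), (E2) with $r=2$ has a
solution over a given algebraically closed field if and only if $h$ has a rational
zero. By Theorem \ref{th:sim}, this holds if and only if one of the finitely many
members of $\cF$ is realizable.
\end{proof}

To make the exponents integers we use the fact that $\xi-1$ divides $\xi^a-1$.
Divisibility arguments of this kind are familiar from Denef's work \cite{Den}. We
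cannot impose the equation $y'=y-1$ directly. The next lemma recovers it, up to
powers and constants, from conditions (D) and (F). It is an elementary relative of
the reconstruction of field operations from algebraic dependence in \cite{EH}.

We call $(y,y')$ a \emph{balanced pair} if $1\lhd(y,y')$, $y\lhd(1,y')$ and
$y'\lhd(1,y)$. For example $(y,y-1)$ is balanced. By \eqref{eq:ord}, for a balanced
pair the minimum of $0$, $\ord y$ and $\ord y'$ is always attained at least twice.

\begin{lemma}\label{lem:add}
Let $K$ have characteristic zero. Let $y,s$ be algebraically independent, let
$(y,y')$ and $(s,s')$ be balanced pairs, and suppose that
\[
\td(y/s,\,w/s)\le1,\qquad \td(y'/s',\,w/s')\le1
\]
for some $w\neq0$. Then there are a nonconstant $Y\in K(y,y')$ and a positive
rational number $b$, depending only on $(s,s')$, such that
\[
\ord Y=b\ord y,\qquad \ord(Y-1)=b\ord y'
\]
at every place of $K(y,y')$.
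\end{lemma}

\begin{proof}
The fields $L_1=K(y,y')$ and $L_2=K(s,s')$ have transcendence degree one, and
$L_1\cap L_2=K$. Write $\dlog y'=p\dlog y$ and $\dlog s'=q\dlog s$, with $p\in L_1$
and $q\in L_2$.

Suppose that $p$ is constant. Taking residues gives $\ord y'=p\ord y$ at all
places. At a zero of $y$, balance forces $p=0$, and then balance fails at a pole
of $y$. So $p$ is not constant, and neither is $q$. Put
\[
Y=\frac p{p-1},\qquad Z=\frac q{q-1}.
\]

The elements $y/s$ and $y'/s'$ are not constant. So the hypotheses give
\[
\dlog w=c\dlog y+(1-c)\dlog s=e\dlog y'+(1-e)\dlog s'
\]
for some $c$ and $e$, where $c\in K(y/s,w/s)$ is algebraic over $K(y/s)$. Comparing
coefficients, $c=ep$ and $1-c=(1-e)q$. Hence $c/p+(1-c)/q=1$, that is,
\[
\frac cY+\frac{1-c}Z=0 .
\]
So $c\ne0,1$, and $Y/Z=c/(c-1)$ is algebraic over $K(y/s)$. It follows that
$\dlog(Y/Z)=b\dlog(y/s)$ for some $b$. Comparing coefficients again,
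\[
b=\frac{\dlog Y}{\dlog y}=\frac{\dlog Z}{\dlog s}\in L_1\cap L_2=K .
\]
Thus $b$ depends only on $(s,s')$. Moreover $b\dlog y'=p\dlog Y=\dlog(Y-1)$. Taking
residues gives the two formulas. At a zero of $Y-1$ we have $b\ord y'>0$ and
$\ord y=0$, so $\ord y'\ge0$ by balance. Hence $b$ is rational and positive.
\end{proof}

\begin{theorem}\label{th:Z}
If $k$ has characteristic zero, realizability over $k$ is undecidable.
\end{theorem}

\begin{proof}
No algorithm decides whether an integer polynomial $h$ has an integer zero
\cite{Mat}. Replacing each variable by a difference of two variables, we may
assume that if $h$ has an integer zero, then it has one in positive integers.

Take $r=2$. To the system (E1), (E2) we add unknowns $s'$, $y_i'$ and $w_i$, for
$0\le i\le\ell$, and the following conditions.
\begin{enumerate}
\item[(E3)] The pairs $(s_0,s')$ and $(y_i,y_i')$ are balanced.
\item[(E4)] $w_i\lhd(y_i,s_0)$, \ $\td(y_i/s_0,\,w_i/s_0)\le1$, \
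$\td(y_i'/s',\,w_i/s')\le1$.
\item[(E5)] $y_i'/y_0'\lhd(1,\,y_i/y_0)$ for $1\le i\le\ell$.
\end{enumerate}
In each condition of type (F) the exponent vectors form a simplex. By Theorem
\ref{th:sim}, it suffices to show that, over any algebraically closed field $K$ of
characteristic zero, this system has a solution if and only if $h$ has an integer
zero.

Suppose that $h$ has a zero in positive integers. The proof of Lemma
\ref{lem:quad} extends it to an integer solution $a$ of \eqref{eq:quad} with
$a_0=1$. Put
\[
y_i=\xi^{a_i},\quad s_i=\zeta^{a_i},\quad y_i'=y_i-1,\quad s'=\zeta-1,\quad
w_i=y_i-\zeta=y_i'-s' .
\]
Conditions (E1)--(E4) are clear. The variety in (E5) is the image of $\PP^1$ under
\[
\xi\mapsto[\,1+\xi+\dots+\xi^{a_i-1}:1:\xi^{a_i-1}\,].
\]
It does not contain $[1:0:0]$.

Conversely, take a solution. By (E3) and (E4) the new unknowns are algebraic over
$K(y,s)$. So Lemma \ref{lem:exp} gives a rational vector $a$, with $a_0=1$, such
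that $h(a_1,\dots,a_\ell)=0$. Fix $1\le i\le\ell$ with $a_i\ne0$, and write
$a_i=\mu/\nu$ in lowest terms with $\nu>0$. We must show that $\nu=1$.

Apply Lemma \ref{lem:add} to $(y_0,y_0')$ and to $(y_i,y_i')$, both times with the
pair $(s_0,s')$. We obtain nonconstant functions $Y_0$ and $Y_i$, with the same
number $b$. Work on the smooth projective curve with function field
$K(y,y_0',y_i',T)$, where $T^\nu=Y_0$. On it, $\ord Y_i=a_i\ord Y_0=\mu\ord T$ at
every point. Hence $Y_i=\kappa T^\mu$ for a constant $\kappa$.

Let $\varepsilon$ be a $\nu$-th root of unity, and choose a point where
$T=\varepsilon$. There $Y_0=1$, so $\ord y_0=\ord y_i=0$ and $\ord y_0'>0$. By (E5)
and \eqref{eq:ord}, $\ord y_i'\ge\ord y_0'>0$. Hence $Y_i=1$ at that point. Thus
$\kappa\varepsilon^\mu=1$ for every $\nu$-th root of unity $\varepsilon$. Since
$\mu$ and $\nu$ are coprime, $\nu=1$.
\end{proof}

\section{A test for block orders, with examples}\label{sec:ex}

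For a block order, Theorem A can be checked in time polynomial in the numbers of
vertices and facets. The facets of $\Delta_j$ are the maximal sets among the
$\sigma\cap V_j$, where $\sigma$ is a facet of $\Delta$. From them one reads off
(A1) and (A2). Condition (A3) amounts to a search in the adjacency graph of the
facets of $\Lambda_j$ and a search in the directed graph of $B_j$-moves.

The complexes below are pure and strongly connected, so they are realizable for
every weighted order. They show that each of the three conditions can fail for
such a complex.

\begin{example}
Take $B_1=\{a,b,c\}$ and $B_2=\{p\}$, and let $\Delta$ be the path with edges $ab$,
$bp$, $pc$. Then $\Delta_1$ has facets $ab$ and $c$, so (A1) fails.
\end{example}

\begin{example}
Take the lexicographic order with $x_1\prec x_2\prec x_3\prec x_4$, and let
$\Delta$ be the path with edges $13$, $34$, $42$. All its restrictions $\Delta_j$
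with $j\ne3$ are pure. The facets $1$ and $2$ of $\Delta_2$ have different links,
so (A2) fails. For the blocks $B_1=\{1,2\}$ and $B_2=\{3,4\}$, the same complex
satisfies (A1) and still violates (A2). On the other hand, the cycle with edges
$12$, $23$, $34$, $41$ is lexicographically realizable, by Corollary
\ref{cor:lex}.
\end{example}

\begin{example}
Take $B_1=\{a,b,c\}$ and $B_2=\{p,q,r\}$, and let $\Delta$ have the facets
\[
abc,\quad bcp,\quad cpq,\quad pqr,\quad aqr .
\]
Conditions (A1) and (A2) hold. The only facet adjacent to $aqr$ is $pqr$, and
passing from $pqr$ to $aqr$ inserts a vertex of $B_1$. So (A3) fails, and $\Delta$
is not realizable for any order with these two blocks.
\end{example}

\end{document}
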